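\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\def\Q{{\mathbf Q}}
\def\A{{\mathbf A}}
\def\HH{{\mathbf H}}
\def\OO{{\mathcal O}}
\def\z{{\mathfrak z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\PGSp}{PGSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GSO}{GSO}
\DeclareMathOperator{\Or}{O}

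\begin{document}
\title[A local-global principle on $\GSp_6$]{The Spin $L$-function on $\GSp_6$ and a local-global principle for its non-unique model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine when the integral of Gan--Gurevich and Pollack--Shah for the Spin $L$-function on $\PGSp_6$ is nonzero. The integral unfolds to a Fourier coefficient attached to a quadratic algebra $L$, whose nonvanishing has so far been a hypothesis. For every cuspidal representation of $\Sp_6$ over a number field and every $L$, we prove that the only obstructions are local ones and, for one family of CAP representations, the vanishing of a central $L$-value on $\GL_2$. Over $\Q$ we deduce a necessary and sufficient condition for the nonvanishing of the period that computes the residue of the Spin $L$-function.
\end{abstract}

\maketitle

\section{Introduction}
We determine which cuspidal automorphic representations $\pi$ of $\GSp_6$ support the Fourier coefficient of type $(4\ 2)$ attached to a given quadratic algebra. Pollack and Shah \cite{ps}, continuing work of Gan and Gurevich \cite{gg}, proved that an integral unfolding to this coefficient represents the partial Spin $L$-function. Unlike the integrals of \cite{bg,vo}, it needs no Whittaker model. However, it vanishes identically unless $\pi$ supports the coefficient, and this global hypothesis enters all of its applications.

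Much has since been learned about the $L$-function. Pollack \cite{pollack} found an integral for the coefficient $(2\ 2\ 2)$. With it, Gan and Savin \cite{gs} showed that a pole at $s=1$ makes $\pi$ a weak lift from some form of $\mathrm G_2$. Chenevier and Gan \cite{cg} constructed the weak Spin lifting to $\GL_8$ for generic Arthur parameters. These results bypass the coefficient $(4\ 2)$, and they do not decide whether the integral of \cite{ps}, or the period given by its residue, is nonzero. That question is central to the work of Cauchi, Lemma and Rodrigues Jacinto \cite{clr} on cycles in the Siegel six-fold, where the coefficient is needed for one prescribed algebra. For certain theta lifts they reduce it to a similar question on $\mathrm G_2$. The general results of \cite{grs,jiangliu} produce nonzero Fourier coefficients, but not for a prescribed rational orbit of type $(4\ 2)$.

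\subsection{The global integral}
Let $F$ be a number field, $\psi$ a nontrivial character of $F\backslash\A$, and $L=F[\sqrt D]$ an \'etale quadratic algebra with character $\chi_L$. Let $U_P$ be the unipotent radical of the Siegel parabolic. For a symmetric $3\times3$ matrix $T$, put $\chi_T(u)=\psi(\tr Tu)$. Let $N_V$ be the group of matrices $n(t)=\left(\begin{smallmatrix}1&t\\&1_2\end{smallmatrix}\right)$ in the Siegel Levi $\GL_3$, and put $U_R=U_P\rtimes N_V$. If $T=\diag(0,T_2)$ has rank two and $a$ is a column vector of length two, set
\[\chi_{T,a}(u\,n(t))=\chi_T(u)\psi(ta),\qquad q(a)={}^ta\,T_2\,a.\]
The character $\chi$ of \cite{ps} has $T_2=\diag(-D,1)$ and $a={}^t(1,0)$. Under $\GSp_6$ it is conjugate to every $\chi_{T,a}$ with $q(a)\ne0$ and $F[\sqrt{-\det T_2}]\cong L$. We say that $\pi$ \emph{supports} $\chi$, or $T$, if the Fourier coefficient $\phi_\chi$ along $U_R$, or $\phi_T$ along $U_P$, is nonzero for some $\phi\in\pi$.

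Let $H\subset\GSp_6$ consist of the pairs $(g_1,g_2)\in\GL_2\times\GL_{2,L}$ with equal determinants, and let $E^*(g_1,s)$ be the normalized Eisenstein series on $\GL_2$. For $F=\Q$ and $\pi$ with trivial central character, the integral is
\[I(\phi,s)=\int_{H(\Q)Z(\A)\backslash H(\A)}E^*(g_1,s)\phi(g)\,dg.\]

Write $\Psi=\boxplus_i\,\tau_i\boxtimes S_{d_i}$ for the Arthur parameter \cite{arthur} of the restriction of $\pi$ to $\Sp_6$. It has degree seven, and it is called generic if all $d_i=1$. At most one summand has the form $\tau\boxtimes S_2$, and then $\tau$ is cuspidal on $\PGL_2$. Our main result is the following.

\begin{theorem}\label{thm:GSp}
Let $\pi$ be a cuspidal automorphic representation of $\GSp_6$ over $F$. If $L$ is a field, assume that $\pi\not\cong\pi\otimes\chi_L$. Then $\pi$ supports $\chi$ if and only if
\begin{itemize}
\item[(a)] every $\pi_v$ has a nonzero $(U_R,\chi)$-model, and
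\item[(b)] $L(1/2,\tau\otimes\chi_L)\neq0$ in case $\Psi$ has a summand $\tau\boxtimes S_2$.
\end{itemize}
For $\pi$ on $\PGSp_6$ over $\Q$, these conditions hold if and only if $I(\phi,s)$ is not identically zero. For suitable data it is then $L^S(\pi,\Spin,s)$ times a nonzero Archimedean integral.
\end{theorem}

A model is a linear functional that transforms by the given character, continuous if $v$ is Archimedean. For each $\pi$ the assumption on self-twists excludes finitely many $L$. These are covered by the next theorem, applied to the constituents of the restriction of $\pi$ to $\Sp_6$. By a \emph{$T$-model} we mean a nonzero $(U_R,\chi_{T,a})$-model for some $a\in F_v^2$ with $q(a)\neq0$.

\begin{theorem}\label{thm:Sp}
Let $\pi$ be any cuspidal automorphic representation of $\Sp_6$ over $F$. Let $T=\diag(0,T_2)$ have rank two, and put $L=F[\sqrt{-\det T_2}]$. Then $\pi$ supports $T$ if and only if every $\pi_v$ has a $T$-model and condition \textup{(b)} holds.
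\end{theorem}

\subsection{Overview of proof}
Because the model is not unique, the coefficient has no Euler product to examine. We lift $\pi$ to the orthogonal group of $V_8=T_2\oplus\HH^3$, where $\HH$ is the hyperbolic plane. The two conditions make this lift nonzero. Its Fourier coefficients along the unipotent radical of the stabilizer of an isotropic line are functions on forms of $\SO_5$. It suffices to find a globally generic representation of the split $\SO_5$ in one of them. There we can use that local genericity implies global genericity, a principle going back to Kudla, Rallis and Soudry \cite{krs}.

The local models give a vector that forces genericity at a finite set $S$ of places. Outside $S$, genericity is forced if the index of the Fourier coefficient is prime to every place inert in $L$. We first find a nonzero coefficient with no control of these places, by a localization argument in the style of \cite{li} and an analogue of Zagier's lemma on primitive coefficients \cite{zagier}. We then view it as a Fourier coefficient of a Fourier--Jacobi coefficient on $\SL_2$, as Saha \cite{saha} and B\"ocherer--Das \cite{bd} do for Siegel modular forms. The inert places can be removed from the index because a cuspidal representation of $\GL_2$ is determined, up to a twist by $\chi_L$, by its components at the split places (compare \cite{ram}).

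We use Arthur's classification for $\Sp_6$, $\SO_5$ and quasi-split $\SO_8$. The auxiliary results assumed in \cite{arthur} have been supplied in \cite{agikms,hd}.

\subsection{Applications}
The residue of $I(\phi,s)$ at $s=1$ is a multiple of the period
\[\mathcal P_L(\phi)=\int_{H(\Q)Z(\A)\backslash H(\A)}\phi(g)\,dg.\]
A nonzero period gives a nonzero exceptional theta lift to the split $\mathrm G_2$ \cite[Proposition 5.2]{gg}. The next result gives the exact form of the implication behind \cite[Theorem 1.3]{ps}.

\begin{theorem}\label{thm:period}
Let $\pi$ be any cuspidal automorphic representation of $\PGSp_6$ over $\Q$. Then $\mathcal P_L$ is nonzero on $\pi$ if and only if $\pi$ supports $\chi$ and $L^S(\pi,\Spin,s)$ has a pole at $s=1$. Thus, if $L$ is split or $\pi\not\cong\pi\otimes\chi_L$, the period is nonzero exactly when \textup{(a)} and \textup{(b)} hold and there is such a pole.
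\end{theorem}

For generic parameters, the hypothesis of \cite[Theorem 1.3]{ps} becomes a condition at finitely many places.

\begin{corollary}\label{cor:generic}
Let $\pi$ be cuspidal on $\GSp_6$ over $F$ with $\Psi$ generic. Let $S$ be a finite set containing the infinite places and the places where $\pi$ is ramified. Then $\pi$ supports a Fourier coefficient of rank two if and only if, for each $v\in S$, the representation $\pi_v$ has a nonzero $(U_R,\chi)$-model for some quadratic algebra $L_v$. In that case $\pi$ supports $\chi$ for all but finitely many of the algebras $L$ with these completions.
\end{corollary}

The statements about $I(\phi,s)$ and $\mathcal P_L$ are made over $\Q$ because the unramified calculation of \cite{ps} is made there. We do not translate (a) at the ramified places into a condition on Langlands parameters.

\subsection{Outline}
Section \ref{sec:global} fixes notation and compares Fourier coefficients on $\Sp_6$ and $\Or(V_8)$. Section \ref{sec:omega} treats the local and global theta lifts. Section \ref{sec:O8} constructs the required coefficient on $\Or(V_8)$ and proves Theorem \ref{thm:Sp}. The remaining statements are deduced in Section \ref{sec:spin}.

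\section{Global constructions}\label{sec:global}
\subsection{Groups and embeddings}
Until Section \ref{sec:spin}, $\pi$ is an irreducible space of cusp forms on $\Sp_6=\Sp(W)$, and $T$ and $L$ are as in Theorem \ref{thm:Sp}. We write $[G]=G(F)\backslash G(\A)$. We work with smooth vectors, and with Casselman--Wallach representations at infinite places. Normalized parabolic induction is written $\Ind$, and compact induction $\ind$. The exponent of a character $\mu$ is the real number $x$ with $|\mu|=|\cdot|^x$.

Two elementary facts will be used often. A nonzero Fourier coefficient along a unipotent group $U$ gives one along any algebraic subgroup, for the restricted character. Conversely, if $U'\supset[U,U]$, a nonzero coefficient along $U'$ for a character trivial on $[U,U]$ gives one along $U$, for some extension of the character.

Let $V_2=(F^2,q)$, with standard basis $b_2,b_3$. Its discriminant character is $\chi_L$. Let $\HH_i=Fe_i+Ff_i$ with $q(\alpha e_i+\beta f_i)=\alpha\beta$, and put
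\[V_4=V_2\oplus\HH_3,\qquad V_6=V_4\oplus\HH_2,\qquad V_8=V_6\oplus\HH_1.\]
Set $(x,y)=q(x+y)-q(x)-q(y)$. For a triple $x$ of vectors, let $Q(x)=\frac12((x_i,x_j))_{i,j}$.

The stabilizer of $Fe_1$ in $\Or(V_8)$ is $MN$, where $M=\GL_1\times\Or(V_6)$ and $N=\{u_1(x):x\in V_6\}$. Here $u_1(x)b=b+(b,x)e_1$ for $b\in V_6$. Put $\chi_y(u_1(x))=\psi((x,y))$, and let $\varphi_y$ be the corresponding coefficient of an automorphic form $\varphi$. For $m=(\alpha,h)\in M$, put $y\cdot m=\alpha h^{-1}y$. Then $\chi_y(mum^{-1})=\chi_{y\cdot m}(u)$.

Let $N_Q$ be the unipotent radical of the stabilizer of $\langle e_1,e_2\rangle$. It is a Heisenberg group with center $u_1(Fe_2)$, and it is normalized by $\SL_2\times\Or(V_4)$, where $\SL_2=\SL(\langle e_1,e_2\rangle)$. The upper unipotent subgroup of $\SL_2$ is $N_1=u_1(Ff_2)$. We put $\psi_n(u_1(\beta f_2))=\psi(n\beta)$ and $t(r)=\diag(r,r^{-1})\in\SL_2$. With
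\[y_n=f_2+ne_2,\qquad\text{we have}\qquad q(y_n)=n,\qquad y_n\cdot t(r)=y_{nr^2}.\]
The complement of $y_n$ in $V_6$ is $Y_n=V_4\oplus F(f_2-ne_2)$. For $n\neq0$ it is split exactly when $V_2$ represents $n$.

\subsection{Results on Fourier coefficients}
\begin{lemma}\label{lem:Ta}
The representation $\pi$ supports $T$ if and only if it supports $\chi_{T,a}$ for some $a\in V_2$ with $q(a)\ne0$.
\end{lemma}
\begin{proof}
Expand $\phi_T$ along $N_V$. The term $a=0$ vanishes by cuspidality. It remains to treat a nonzero term with $a\neq0$ and $q(a)=0$. After conjugation, its character is nontrivial on the root groups $\epsilon_1-\epsilon_3$ and $\epsilon_2+\epsilon_3$ and on no others.

Let $U'$ be the unipotent radical of the standard parabolic with Levi $\GL_2\times\SL_2$. Restrict the character to $U'\cap U_R$ and expand along $\epsilon_2-\epsilon_3$. After conjugating by the root group $2\epsilon_3$, we get a nonzero coefficient $\phi'$ along $U'$ whose character is again nontrivial on just the same two root groups. This character is fixed by a diagonal copy of $\SL_2$. Its torus is $(t,t^{-1},t)$, and its upper unipotent subgroup $U^\Delta$ is diagonal in the root groups $\epsilon_1-\epsilon_2$ and $2\epsilon_3$.

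The group $U'$ fixes the vector of weight $\epsilon_1$. So as $|t|\to\infty$ the points $u\,(t,t^{-1},t)\,g$ leave every compact subset of $[\Sp_6]$, uniformly in $u\in U'(\A)$. Hence $\phi'$ tends to zero along this torus, and it is not left invariant under $\SL_2(\A)$. As it is invariant under $\SL_2(F)$, it has a nonzero coefficient for a nontrivial character of $U^\Delta$.

Restrict this coefficient to $(U'\cap U_R)U^\Delta$ and expand along $U_R$. We get a nonzero coefficient for $\chi_{T',a'}$, with $T_2'=\left(\begin{smallmatrix}0&1/2\\1/2&C\end{smallmatrix}\right)$ and $a'={}^t(a_1,1)$. On $U^\Delta$ this character is $x\mapsto\psi((a_1+C)x)$. Thus ${}^ta'T_2'a'=a_1+C\ne0$. Finally, $T_2'$ and $T_2$ are equivalent, since both are hyperbolic.
\end{proof}

We next set up the Fourier--Jacobi coefficient. For $w\in V_4$, define $u_2(w)\in\SO(V_6)$ like $u_1$, with $e_2$ in place of $e_1$. Then $N_QN_1=N\rtimes u_2(V_4)$. Let $\omega'$ be the Weil representation of $(\SL_2\times\Or(V_4))\ltimes N_Q$ on $\mathcal S(V_4)$ with central character $\psi$. The group $u_2(V_4)$ acts by translations, and evaluation at $0$ transforms under $N$ by $\chi_{f_2}$. For a representation $\sigma$ of $\Or(V_8)$, local or global, put
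\[j(\xi\otimes\bar\Phi)=\int_{V_4}\overline{\Phi(w)}\,\sigma(u_2(w))\xi\,dw.\]
At a finite place, $\omega'$ restricts to $\ind_N^{N_QN_1}\chi_{f_2}$. Therefore $j$ induces an isomorphism of coinvariants
\begin{equation}\label{eq:jlocal}
\bigl((\sigma\otimes\bar\omega')_{N_Q}\bigr)_{N_1,\psi_n}\cong\sigma_{N,\chi_{y_n}}.
\end{equation}
Globally, for $\zeta=\sum\varphi_i\otimes\bar\Phi_i$ and $h\in\Or(V_4)(\A)$, define a function on $[\SL_2]$ by
\[f_{\zeta,h}(g)=\sum_i\int_{[N_Q]}\varphi_i(ugh)\,\overline{\theta'_{\Phi_i}(ugh)}\,du,\]
where $\theta'_\Phi$ is the theta series of $\omega'$. Write $W_nf$ for the $\psi_n$-coefficient of a function $f$ on $[\SL_2]$. Unfolding $\theta'_\Phi$ along $u_2(V_4)$ gives
\begin{equation}\label{eq:jglobal}
W_nf_{\zeta,h}(t(r))=\kappa(r)\,j(\zeta)_{y_n}(h\,t(r)),\qquad\kappa(r)\neq0.
\end{equation}

\subsection{Unfolding}
Let $\Theta_m(\pi)$ be the theta lift of $\pi$ to $\Or(V_m)$. It is spanned by the integrals $\int_{[\Sp_6]}\theta_\Phi(g,h)\overline{\phi(g)}\,dg$. Let $N_X$ be the unipotent radical of the stabilizer of $X=\langle e_1,e_2,e_3\rangle$. Then $N_X/\wedge^2X=X\otimes V_2$, and the characters of $[X\otimes V_2]$ are indexed by the maps $\beta\in\Hom(X,V_2)$.

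\begin{proposition}\label{prop:unfold}
If $\pi$ supports $T$, then $\Theta_8(\pi)\neq0$. If $\Theta_8(\pi)$ has a nonzero coefficient along $N_X$ for a surjective $\beta$, then $\pi$ supports $T$.
\end{proposition}
\begin{proof}
Use the mixed model $\mathcal S(\Hom(X,W))\otimes\omega_{V_2}$, and let $\beta$ be surjective. Integration of the theta kernel over $[\wedge^2X]$ retains the maps $w\in\Hom(X,W)$ with isotropic image. Up to $\Sp_6(F)$, this image lies in the Lagrangian $\mathcal L$ fixed by $U_P$. Realize $\omega_{V_2}$ on functions of $z\in\Hom(\mathcal L,V_2)=V_2^3$. Integration over $[X\otimes V_2]$ then retains the $z$ with $z\circ w=\beta$. Such a $z$ is surjective, so $Q(z)$ is equivalent to $T$. The group $U_P$ acts on the term $(w,z)$ by $\chi_{Q(z)}$.

The maps $w$ that contribute form two orbits. Those of rank three have stabilizer $U_P$. Those of rank two have stabilizer $\SL_2\ltimes U'$, with $U'$ as in Lemma \ref{lem:Ta}. Suppose that $\pi$ does not support $T$. Then the first orbit contributes zero. In the second, integration over $[U']$ leaves a function on $[\SL_2]$. Its constant term involves an integral over all of $[U_P]$, and so vanishes. Its integral over $[\SL_2]$ is therefore zero. This proves the second assertion.

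For the first, take $\Phi=\Phi_1\otimes\Phi_2$, with $\Phi_1$ supported on injective maps at one finite place. With $z_0=(0,b_2,b_3)$, an isomorphism $w_0:X\to\mathcal L$, and $\beta=z_0w_0$, the coefficient at the identity is
\begin{equation}\label{eq:unfolded}
\int_{U_P(\A)\backslash\Sp_6(\A)}\Phi_1(g^{-1}w_0)\,(\omega_{V_2}(g)\Phi_2)(z_0)\,\overline{\phi_T(g)}\,dg.
\end{equation}
The map $g\mapsto g^{-1}w_0$ is injective on the quotient. If $\Phi_2(z_0)\phi_T(1)\neq0$, then \eqref{eq:unfolded} is the integral of $\Phi_1$ against a nonzero Radon measure. It is thus nonzero for some $\Phi_1$.
\end{proof}

\section{Calculation with the Weil representation}\label{sec:omega}
\subsection{Local theta lifts}
\begin{lemma}\label{lem:forward}
If $\pi_v$ has a $T$-model $\Lambda$, then its theta lift to $\Or(V_8)(F_v)$ is nonzero.
\end{lemma}
\begin{proof}
Form the local analogue of \eqref{eq:unfolded}, with $\Lambda(\pi_v(g)\xi)$ in place of $\phi_T(g)$. Write $g=n(t)\diag(\alpha,m)k$, with $m\in\GL_2$ and $k$ in a maximal compact subgroup. The two Schwartz functions decay rapidly in $\alpha^{-1}$, $\alpha^{-1}t$, $m^{-1}$ and $m$. The function $\Lambda(\pi_v(g)\xi)$ has moderate growth. Since the character is nontrivial on $N_V$, the usual gauge estimate shows that it decays rapidly in $|\alpha|/\|m\|$. So the integral converges and defines an invariant functional on $\omega\otimes\bar\pi_v$. It is nonzero for suitable $\Phi_1$ supported near $w_0$.
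\end{proof}

The next calculation is of the kind made in \cite{gz}. It runs in the opposite direction to the previous one, and so gives a functional on the irreducible lift and not merely on the big theta lift.

\begin{lemma}\label{lem:reverse}
Let $V'$ be a quadratic space of even dimension over $F_v$, and let $\sigma$ be an irreducible representation of $\Or(V')$ that corresponds to $\pi_v$. Suppose that $\pi_v$ has a nonzero $(U_R,\chi_{T,a})$-model with $q(a)\neq0$. Then $V'\cong\HH_1\oplus V_2\oplus V''$ for some $V''$. Moreover, $\sigma$ has a nonzero $(N,\chi_a)$-model that is invariant under $\Or(V'')$, where $N$ and $\chi_a$ are defined as for $V_8$.
\end{lemma}
\begin{proof}
Compose the map $\omega\to\pi_v\otimes\sigma$ with the model. This gives a nonzero $\Or(V')$-invariant pairing $\mathcal D$ of $\mathcal S(V'^3)$ with $\sigma^\vee$ that transforms by $\chi_{T,a}$. Equivariance under $U_P$ means that $\mathcal D$ is supported on $Q(x)=T$. At an infinite place it also means that $\mathcal D$ is killed by the entries of $Q(x)-T$.

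The element $n(t)$ acts through $x\mapsto(x_1,x_2+t_1x_1,x_3+t_2x_1)$. On distributions supported on $x_1=0$, this action is trivial if $v$ is finite and locally unipotent if $v$ is infinite. As $a\neq0$, the restriction of $\mathcal D$ to $x_1\ne0$ is nonzero.

The triples with $Q(x)=T$ and $x_1\neq0$ are linearly independent. So $Q$ is submersive at them, and they form one $\Or(V')$-orbit by Witt's theorem. Their existence gives the decomposition of $V'$, with base point $(e_1,b_2,b_3)$. The stabilizer of this point in $\Or(V')\times N_V$ projects isomorphically onto $N\rtimes\Or(V'')$. Frobenius reciprocity now gives an $\Or(V'')$-invariant $(N,\chi_{\pm a})$-model on $\sigma^\vee$. The sign can be changed using $-1\in\Or(V_2)$. Finally $\sigma^\vee\cong\sigma$, because each element of $\Or(V')$ is conjugate to its inverse.
\end{proof}

\subsection{Global theta lifts}
\begin{lemma}\label{lem:types}
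If every $\pi_v$ has a $T$-model, then $\Psi$ has one of the following types, where $\Psi_3$ and $\Psi_4$ are generic and $\eta^2=1$:
\[\textup{(I)}\ \ \Psi\text{ generic};\qquad\textup{(II)}\ \ \Psi=(\tau\boxtimes S_2)\boxplus\Psi_3;\qquad\textup{(III)}\ \ \Psi=(\eta\boxtimes S_3)\boxplus\Psi_4.\]
\end{lemma}
\begin{proof}
Otherwise the partition of $\Psi$ is $(3\,2\,2)$, $(3\,3\,1)$, $(5\,1\,1)$ or $(7)$. Take an unramified odd place at which the central characters of all the $\tau_i$ are trivial. There $\pi_v$ is a subquotient of a representation induced from a character of a Levi subgroup of semisimple rank at least two. The orbits in its wavefront set thus have dimension at most $14$. The orbit $(4\ 2)$ has dimension $16$, so there is no $T$-model by \cite{mw}.
\end{proof}

\begin{proposition}\label{prop:III}
If every $\pi_v$ has a $T$-model and $\Psi$ has type \textup{III}, then $\pi$ supports $T$.
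\end{proposition}
\begin{proof}
The standard $L$-function $L^S(s,\pi\times\eta)$ has a pole at $s=2$. By \cite{kr,yamana}, $\pi$ then has a nonzero theta lift to some quadratic space of dimension four. By Lemma \ref{lem:reverse} and the Hasse--Minkowski theorem, this space is $V_4$, and it is the first occurrence in its tower. By \cite{moeglin}, a first occurrence is irreducible and cuspidal, and its lift back to $\Sp_6$ equals $\pi$.

Lift $f\in\Theta_4(\pi)$ back with a function $\Phi\in\mathcal S(V_4^3(\A))$ that is supported on $x_1\neq0$ at one finite place. The point $x_0=(e_3,b_2,b_3)$ has trivial stabilizer. So the $T$-coefficient at the identity is $\int_{\Or(V_4)(\A)}\Phi(h^{-1}x_0)\overline{f(h)}\,dh$. As with \eqref{eq:unfolded}, this can be made nonzero.
\end{proof}

Let $L(s,\pi\times\chi_L)$ be the complete standard $L$-function of the doubling method. We use the following consequences of the Rallis inner product formula. If $\pi$ first occurs in our tower at $V_6$, then this function has a pole at $s=1$ \cite{yamana}. If $\Theta_6(\pi)=0$, then $\Theta_8(\pi)\ne0$ exactly when all the local lifts are nonzero and the function does not vanish at $s=1$ \cite[Theorems 1.2 and 1.3]{gqt}. In the notation of \cite{gqt} we have $m=d(n)+1$, so real places are allowed.

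\begin{proposition}\label{prop:theta}
\begin{itemize}
\item[(i)] If $\Psi$ has type \textup{I} or \textup{II}, every $\pi_v$ has a $T$-model, and \textup{(b)} holds, then $\Theta_8(\pi)\neq0$.
\item[(ii)] If $\Psi$ has type \textup{II} and $\Theta_8(\pi)\neq0$, then $L(1/2,\tau\otimes\chi_L)\neq0$.
\end{itemize}
\end{proposition}
\begin{proof}
In type II we have
\begin{equation}\label{eq:std}
L^S(s,\pi\times\chi_L)=L^S(s-\tfrac12,\tau\otimes\chi_L)\,L^S(s+\tfrac12,\tau\otimes\chi_L)\,L^S(s,\Psi_3\otimes\chi_L).
\end{equation}
The $L$-function of a unitary cuspidal representation of $\GL_n$ does not vanish at $s=1$, and local factors have no zeros. So in (i) the function $L(s,\pi\times\chi_L)$ does not vanish at $s=1$. If $\Theta_6(\pi)=0$, we conclude by Lemma \ref{lem:forward}. Otherwise we conclude by the tower property.

For (ii), we first check that every local factor $L(s,\pi_v\times\chi_L)$ is finite at $s=1$. These factors are multiplicative in the Langlands data, and tempered ones have no poles in $\mathrm{Re}\,s>0$ \cite{yamana}. It is therefore enough to show that the Langlands exponents of $\pi_v$ are less than $1$ in absolute value. We argue as in \cite[\S2.2]{arthur} and the appendix of \cite{bmm}. The bound holds for the representations of general linear groups attached to $\Psi_v$ and to its self-dual summands. So it holds for the standard modules in the expansions of their twisted characters. Endoscopic transfer commutes with parabolic induction. Sum the identities of \cite[Theorem 2.2.1]{arthur} against a character of the component group. This expresses a positive combination of irreducible characters, among them that of $\pi_v$, through standard characters that obey the bound. Hence $\pi_v$ obeys it.

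Thus $L(s,\pi\times\chi_L)$ and \eqref{eq:std} have the same order at $s=1$. The Satake exponents of $\pi$ are less than $1$, so $\pi$ does not occur below $V_6$. If it occurs at $V_6$, then \eqref{eq:std} has a pole. The last factor has at most a simple pole, so the first factor is nonzero. If $\pi$ first occurs at $V_8$, then the lift is cuspidal with parameter $(\Psi\otimes\chi_L)\boxplus1$. This parameter is multiplicity free \cite[Theorem 1.5.2]{arthur}, so the last factor of \eqref{eq:std} is finite at $s=1$. The product is nonzero there, and so the first factor is again nonzero.
\end{proof}

\subsection{Auxiliary places}
\begin{definition}
Let $Y$ be a split quadratic space of dimension five over $F_v$. A compact subgroup of $\SO(Y)$ is \emph{good} if it arises as follows from a split four-dimensional subspace $V''$. For finite $v$, it is the image of $\SL_2(\OO_v)^2$ under some isomorphism $\SL_2^2\cong\Spin(V'')$. For real $v$, it is a subgroup $\SO(2)\times\SO(2)$ of $\SO(V'')$. For complex $v$, it is trivial.

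For finite $v$, an element $\z$ of the Bernstein center of $\SO(Y)$ is \emph{good} if every irreducible representation on which it is nonzero is a full induced representation $\Ind(\mu\otimes\tau')$ from $\GL_1\times\SO_3$, with $\tau'$ supercuspidal.
\end{definition}

The representation $\Ind(\mu\otimes\tau')$ is irreducible unless $\mu^2=|\cdot|^{\pm1}$ \cite{st}. When irreducible it is generic and self-dual, and some good $\z$ is nonzero on it.

\begin{lemma}\label{lem:aux}
Let $\Psi$ have type \textup{I} or \textup{II}. Let $v$ be an odd place, split in $L$, at which all data are unramified. Let $\sigma$ be the irreducible theta lift of $\pi_v$ to $\Or(V_8)$.
\begin{itemize}
\item[(i)] There are $c\in F_v^\times$, a good subgroup $A\subset\SO(V_4)$, and an $A$-fixed $\zeta\in\sigma\otimes\bar\omega'$ generating a cuspidal representation of $\SL_2(F_v)$, such that $j(\zeta)$ has nonzero image in $\sigma_{N,\chi_{y_c}}$.
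\item[(ii)] There are $c\in F_v^\times$ and a good $\z$ for $\SO(Y_c)$ that is nonzero on $\sigma_{N,\chi_{y_c}}$.
\end{itemize}
\end{lemma}
\begin{proof}
The Satake parameter of $\sigma$ is that of $\pi_v$ with an eigenvalue $1$ added. So $\sigma|_{\SO(V_8)}$ contains the spherical subquotient of $I=\Ind(\mu_1\otimes\mu_2\otimes\rho)$, where $\rho$ is the following representation of the split group $\SO(V_4)$. In type I, $\rho$ is a principal series, and all exponents of $I$ are less than $1/2$ in absolute value. In type II, $\mu_2=1$ and $\rho=\Ind(\mu\circ\det)$ is induced from $\GL_2$. Here the exponents of $\mu$ and $\mu_1$ are at most $7/64$ and $5/14$ in absolute value \cite{bb}.

Extend $I$ to an unramified induced representation of $\GSO_8$, with Satake parameter $s$. This group has connected center, so the centralizer of $s$ is connected. Let $q_v$ be the size of the residue field. No root takes the value $q_v$ on $s$ in type I, and exactly one does in type II. In type II the centralizer of $s$ has two orbits on that root space. Both stabilizers are connected, because a root of $D_4$ is a primitive character.

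By the classification of \cite{kl}, the principal series of $s$ thus has one isomorphism class of subquotients in type I and two in type II. In type II one of them is generic, and so does not occur in $I$. In both types, all subquotients of the extension of $I$ are spherical. Hence each irreducible subquotient of $I$ is conjugate to a constituent of $\sigma$ by a similitude. We may take this similitude to be diagonal and to fix the center of $N_Q$.

By \eqref{eq:jlocal}, statement (i) says that $((\sigma\otimes\bar\omega')_{N_Q})^A$ has a cuspidal subquotient for some $A$. Statement (ii) holds if some $\sigma_{N,\chi_{y_c}}$ has an irreducible $\Ind(\mu'\otimes\tau')$ as a subquotient. Both properties are preserved by our similitudes, and the functors involved are exact. So it suffices to prove them for $I$, and we may induce from any parabolic with the given Levi.

(i) Induce in stages through the parabolic opposite to the one with radical $N_Q$. The open cell shows that $((I\otimes\bar\omega')_{N_Q})^A$ contains $I_2\otimes E$. Here $I_2$ is a principal series of $\SL_2$, $E=(\rho\otimes\bar\omega')^A$, and we take $A\subset\SO(V_4)(\OO_v)$. Tensor the spherical vector of $\rho$ with the characteristic function of $\{w\in V_4(\OO_v):q(w)\in\OO_v^\times\}$. This shows that $E_{N_1,\psi_n}\ne0$ for some $n\neq0$. So the restriction of $E$ to the Borel subgroup contains a representation compactly induced from a character $\varepsilon\otimes\psi_n$ of $\pm N_1$. Then $I_2\otimes E$ contains $\ind_{\pm N_1}^{\SL_2}(\varepsilon\otimes\psi_n)$, which has supercuspidal quotients.

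(ii) Take $c=1$. The open cell for $N$ shows that $I_{N,\chi_{y_1}}$ contains the restriction to $\SO(Y_1)$ of the representation $\Ind(\mu_2\otimes\rho)$ of $\SO(V_6)$. The $\SO(Y_1)$-orbit of the line $Fe_2$ is open, with stabilizer $\SO(V_4)$. So this restriction contains $\ind_{\SO(V_4)}^{\SO(Y_1)}\rho$. We thus need an irreducible $\sigma'=\Ind(\mu'\otimes\tau')$ with a nonzero $\SO(V_4)$-map $\sigma'\to\rho^\vee$. The two $\SO(V_4)$-orbits on the isotropic lines of $Y_1$ give an exact sequence
\[0\to\ind_{\SO_3}^{\SO(V_4)}\tau'\to\sigma'\to\Ind\bigl(\mu'|\cdot|^{1/2}\otimes\tau'|_{\SO_2}\bigr)\to0,\]
with $\SO_2$ split. Every character of $\SO_2$ is a quotient of $\tau'$.

In type II, $\rho^\vee$ is a quotient of $\Ind(\mu^{-1}|\cdot|^{1/2}\otimes\mu^{-1}|\cdot|^{-1/2})$. So $\mu'=\mu^{-1}$ works, and $\sigma'$ is irreducible by the bound on $\mu$.

In type I, $\rho|_{\SO_3}$ contains a representation compactly induced from a character of $\SO_2$. It therefore has $\tau'$ as a subquotient, and hence as a quotient. This gives a nonzero map $\ind_{\SO_3}^{\SO(V_4)}\tau'\to\rho^\vee$. For $\mu'$ in general position, $\sigma'$ is irreducible, and some element of the Bernstein center of $\SO(V_4)$ kills the last term of the sequence and acts by $1$ on $\rho^\vee$. Composing with this element extends the map to $\sigma'$.
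\end{proof}

\section{Calculation with $\Or(V_8)$}\label{sec:O8}
This section is devoted to the following statement.

\begin{theorem}\label{thm:O8}
Suppose that $\Psi$ has type \textup{I} or \textup{II}, that every $\pi_v$ has a $T$-model, and that $\Theta_8(\pi)\ne0$. Then $\Theta_8(\pi)$ has a nonzero coefficient along $N_X$ for a surjective $\beta$.
\end{theorem}

Fix two places $v_1,v_2$ as in Lemma \ref{lem:aux}. Let $S$ be a finite set containing them and the places above $2$ and $\infty$. We assume that outside $S$ the data $\pi$ and $\psi$ are unramified and $V_2(\OO_v)$ is self-dual. We also assume that the ring $\OO_S$ of $S$-integers is principal. Put $F_S=\prod_{v\in S}F_v$. For each of our groups, $K^S$ denotes the product of the groups of integral points outside $S$.

Given $c\in F_S^\times$, call a pair $(n,r)\in\OO_S\times F_S^\times$ \emph{admissible} if $nr^2=c$. Call it \emph{split} if, in addition, $n$ is a unit at every place outside $S$ that is inert in $L$.

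\subsection{Some lemmas}
\begin{lemma}\label{lem:SO5}
Let $Y$ be a split five-dimensional quadratic space over $F$. Let $B\ne0$ and $B'$ be smooth functions of uniform moderate growth on $[\SO(Y)]$. Suppose that $B=\z B'$ for a good $\z$ at $v_2$, and that $B$ is fixed by a good subgroup at every other place. Let $U_Y$ be the unipotent radical of the stabilizer of an isotropic plane. Then $B$ has a nonzero coefficient for a nontrivial character of $[U_Y]$.
\end{lemma}
\begin{proof}
Suppose not. The condition at $v_2$ makes the constant term along $U_Y$ vanish. The constant term for the Levi $\GL_1\times\SO_3$ is then cuspidal on $\SO_3$. Its Whittaker coefficients belong to characters that are nontrivial on $U_Y$, so they vanish too. Thus $B$ is cuspidal, and hence square integrable.

Let $\sigma'$ be an irreducible summand of the closed span of the translates of $B$. It has no nontrivial coefficient along $U_Y$, so it is not globally generic. The projection of $B$ to $\sigma'$ is nonzero. Therefore $\sigma'_{v_2}$ is generic, and every other $\sigma'_v$ has a nonzero vector fixed by a good subgroup.

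A discrete representation of $\SO_5$ with a generic component at a finite place has a generic Arthur parameter \cite{hll}. So a nontempered $\sigma'_v$ comes from a standard module with exponents less than $1/2$. Such a module is irreducible \cite{st,sv}. It is generic, because all tempered representations of the proper Levi subgroups are generic. Any nongeneric $\sigma'_v$ is therefore tempered, and in particular $v$ is not complex.

At a real place, a nongeneric tempered representation is made up of holomorphic and antiholomorphic discrete series or limits of these. It has no vector of weight zero for $\SO(2)\times\SO(2)$.

At a finite place, a nongeneric tempered representation of $\SO_5=\PGSp_4$ is a theta lift from the anisotropic quaternary space \cite[Theorem 5.6]{gt}. The Weil representation of $\SL_2$ attached to that space has no $\SL_2(\OO_v)$-fixed vector, for any additive character. Indeed, a fixed function and its Fourier transform would both be supported on the lattice $\mathcal M=\{x:\psi(q(x)\OO_v)=1\}$. The function would then be invariant under the dual lattice, which strictly contains $\mathcal M$, and so would be zero. The Weil representation of $\Sp_4$ restricts to $\SL_2^2$ as a tensor product of two such representations. So it has no vector fixed by a good subgroup.

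Thus every $\sigma'_v$ is generic. By descent \cite{descent}, there is a globally generic cuspidal representation with the same parameter. Each local packet has exactly one generic member, so this representation is isomorphic to $\sigma'$. By multiplicity one \cite[Theorem 1.5.2]{arthur} it equals $\sigma'$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:SL2}
Let $c\in F_S^\times$ satisfy $\chi_L(c)=1$. Let $f$ be a smooth cuspidal function of uniform moderate growth on $[\SL_2]/K^S$. If $W_nf(t(r))\neq0$ for some admissible pair $(n,r)$, then this holds for some split pair.
\end{lemma}
\begin{proof}
We may assume that $L$ is a field. Changing signs in $r$ preserves both kinds of pairs. So we may also assume that $\mu_2(F_S)$ acts on $f$ by a character. Extend this to a unitary character $\omega_0$ of $F_S^\times/\OO_S^\times$.

We have $[\GL_2]/K^S=\GL_2(\OO_S)\backslash\GL_2(F_S)$. Define
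\[\tilde f(\gamma zg)=\omega_0(z)f(g)\qquad(\gamma\in\GL_2(\OO_S),\ z\in F_S^\times,\ g\in\SL_2(F_S)),\]
and set $\tilde f=0$ elsewhere. This is well defined, because an $S$-unit that is a square in $F_S$ is a square. Indeed, its square root generates an unramified extension split at $S$, and $\OO_S$ is principal. The function $\tilde f$ is cuspidal. It is supported where the determinant lies in $C=F^\times F_S^{\times2}\prod_{v\notin S}\OO_v^\times$. Since $\chi_L$ is trivial on $C$, we have $\tilde f\cdot(\chi_L\circ\det)=\tilde f$.

Let $\mathcal W$ be the $\psi$-Whittaker function of $\tilde f$. For an idele $x$ with trivial components in $S$, put $a(x)=\mathcal W(\diag(cx,1))$. This vanishes unless $x$ is integral and $cx\in C$. In that case there is an admissible pair $(n,r)$ such that $n$ and $x$ generate the same ideal of $\OO_S$. Then $\diag(cx,1)\in\diag(n,1)\,r\,t(r)K^S$, and so
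\[a(x)=\omega_0(r)\,W_nf(t(r)).\]
Every admissible pair arises in this way. So assume that $a(x)=0$ whenever $x$ is supported on split places. We must show that $a=0$.

Decompose $\tilde f=\sum f_\rho$ over the cuspidal representations $\rho$ of $\GL_2$ with central character $\omega_0$. All derivatives of $\tilde f$ are square integrable, so the sum converges absolutely and locally uniformly. By uniqueness of Whittaker models,
\[a(x)=\sum_\rho b_\rho\,\mathcal W_\rho^S(\diag(x,1)),\qquad\sum_\rho|b_\rho|<\infty.\]
Here $\mathcal W_\rho^S$ is the normalized spherical Whittaker function, and $b_\rho$ is the Whittaker function of $f_\rho$ at $\diag(c,1)$. Invariance under the twist gives $b_{\rho\otimes\chi_L}=\chi_L(c)b_\rho=b_\rho$.

As $x$ runs over the ideles supported on split places, the values $\mathcal W_\rho^S(\diag(x,1))$ span the polynomials in the Hecke eigenvalues at those places. This algebra is closed under complex conjugation, and the eigenvalues lie in a compact product of intervals. By the Stone--Weierstrass theorem, as in \cite[\S16]{jl}, the sum of the $b_\rho$ with given eigenvalues at the split places is zero.

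If $\rho$ and $\rho'$ share these eigenvalues, then $\rho'$ is $\rho$ or $\rho\otimes\chi_L$. To see this, compare $L^S(s,\rho'\times\rho^\vee)L^S(s,\rho'\times\rho^\vee\chi_L)$ with the same product for $\rho'=\rho$. The split Euler factors agree. The inert ones are functions of $q_v^{-2s}$, and their product converges absolutely near $s=1$ by the bound $7/64$ of \cite{bb}. So both products have a pole at $s=1$, which proves the claim. It follows that every $b_\rho$ is zero.
\end{proof}

\subsection{Choice of a vector}
Assume the hypotheses of Theorem \ref{thm:O8}. Let $\Sigma$ be the completion of the space of lifts in $\Theta_8(\pi)$ whose data are the standard spherical vectors outside $S$. We take $S$ large enough that $\Sigma\ne0$. Then $\Sigma$ is a representation of $\Or(V_8)(F_S)$ of finite length. It consists of $K^S$-invariant Hecke eigenfunctions of uniform moderate growth. We do not need it to be cuspidal or irreducible. Fix an irreducible quotient $\bigotimes_{v\in S}\sigma_v$. Each $\sigma_v$ corresponds to $\pi_v$.

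Let $v\in S\smallsetminus\{v_1,v_2\}$, and let $c_v=q(a)$ for the vector $a$ of a $T$-model of $\pi_v$. Apply Lemma \ref{lem:reverse} with $V''=\HH_2\oplus\HH_3$, and move $a$ to $y_{c_v}$ by Witt's theorem. We get an $(N,\chi_{y_{c_v}})$-model on $\sigma_v$ that is invariant under a good subgroup of $\SO(Y_{c_v})$. By averaging, it is nonzero on a vector fixed by that subgroup.

At $v_1$ use Lemma \ref{lem:aux}(i), and at $v_2$ use Lemma \ref{lem:aux}(ii). Together these choices define $c\in F_S^\times$. Operations at different places commute, and taking fixed vectors or cuspidal parts is exact. So the tensor product of the local vectors lifts to some $\varphi\in\Sigma$ with the following properties.
\begin{itemize}
\item[(P1)] $\ell(\varphi)\neq0$ for an $(N(F_S),\chi_{y_c})$-model $\ell$ on $\Sigma$.
\item[(P2)] $\varphi$ is fixed by a good subgroup of $\SO(Y_{c_v})$ for each $v\in S\smallsetminus\{v_2\}$.
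\item[(P3)] $\varphi\in\z\Sigma$ for a good $\z$ at $v_2$.
\item[(P4)] $\varphi=j(\zeta_1)$, where $\zeta_1\in\Sigma\otimes\bar\omega'_{v_1}$ generates a cuspidal representation of $\SL_2(F_{v_1})$.
\end{itemize}
Properties (P2)--(P4) survive translation of $\varphi$ by $\SO(Y_c)(F_{v_2})$.

Each $c_v$ is represented by $V_2$. Let $c_0\in F^\times$ be represented by $V_2$. Then $\chi_{L,v}(c_v)=\chi_{L,v}(c_0)$ for $v\in S$. For $v\notin S$ we have $\chi_{L,v}(c_0)=1$, since $V_2$ represents a unit there. The product formula gives $\chi_L(c)=1$.

\begin{proposition}\label{prop:first}
After translating $\varphi$ by an element of $\SO(Y_c)(F_{v_2})$, there are an admissible pair $(n,r)$ and $h\in\Or(V_4)(\A)$ with $\varphi_{y_n}(h\,t(r))\neq0$.
\end{proposition}
\begin{proof}
\emph{Localization.} The $M(F_S)$-orbit of $y_c$ is open in $V_6(F_S)$. Near $y_c$ choose a smooth map $y\mapsto m(y)\in M(F_S)$ with $y\cdot m(y)=y_c$ and $m(y_c)=1$. Let $\delta$ be a test function supported in that neighborhood, with $\delta(y_c)=1$. Writing $R$ for right translation, put
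\[\Xi(y)=\delta(y)R(m(y))\varphi,\qquad\varphi^\sharp=\int_{V_6(F_S)}R(u_1(x))\Bigl(\int_{V_6(F_S)}\Xi(y)\psi(-(x,y))\,dy\Bigr)dx.\]
The inner integral is a $\Sigma$-valued Schwartz function of $x$, so $\varphi^\sharp\in\Sigma$. By Fourier inversion, every $(N(F_S),\chi_y)$-model takes the same value on $\varphi^\sharp$ and on $\Xi(y)$. In particular $\varphi^\sharp\neq0$, by (P1).

Weak approximation on the quadric of isotropic lines shows that $\Or(V_8)(F)\cdot MN(F_S)$ is dense in $\Or(V_8)(F_S)$. With the Iwasawa decomposition outside $S$, it follows that $\varphi^\sharp$ is nonzero on $MN(\A)$. So $\varphi^\sharp_y(m)\neq0$ for some $y\in V_6(F)$ and $m\in M(\A)$. This number equals $\delta(y\cdot m_S)\,\varphi_y(m\,m(y\cdot m_S))$. After changing $m_S$, we have
\[\varphi_y(m)\neq0,\qquad y\cdot m_S=y_c.\]

\emph{Primitivity.} Let $v\notin S$, with uniformizer $\varpi$. Invariance under $N(\OO_v)$ forces $y\cdot m_v$ to be integral. Keep the other components of $m$ fixed, and choose $m_v$ with $\varphi_y(m)\neq0$ so that $q(y\cdot m_v)$ has least valuation. We claim that $y\cdot m_v$ is then primitive.

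If not, put $d=(\varpi,1)\in M(F_v)$ and $m'=md^{-1}$, so that $y\cdot m'_v$ is integral. The double coset $K_vdK_v$ consists of the $q_v^6$ cosets $u_1(x)dK_v$ with $x\in V_6(\OO_v)/\varpi$, and of cosets whose $\GL_1$-component has valuation $0$ or $-1$. The Hecke relation at $m'$ thus expresses $q_v^6\varphi_y(m)$ through values of $\varphi_y$ at which the valuation is smaller. These all vanish, a contradiction. Only finitely many places need this adjustment. So we may assume that $y\cdot m_v$ is primitive for all $v\notin S$.

\emph{Normalization.} Since $\OO_S$ is principal, we can rescale $y$ so that $m_v\in\Or(V_6)(F_v)$ for all $v\notin S$. Then $n=q(y)$ lies in $\OO_S$, and $nr^2=c$ for some $r\in F_S^\times$. For $v\notin S$, the group $\Or(V_6)(\OO_v)$ is transitive on the primitive vectors of norm $n$. So we may assume that $y\cdot m_v=y_n$. By Witt's theorem over $F$, we may also assume that $y=y_n$. Then $m=h't(r)$ with $h'\in\Or(Y_n)(\A)$.

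The group $\Or(\HH_3)$ realizes all determinants and spinor norms. Hence $h'=gh$, with $h\in\Or(\HH_3)(\A)$ and $g$ in the image of $\Spin(Y_n)(\A)$. By strong approximation, $\Spin(Y_n)(F)\Spin(Y_n)(F_{v_2})$ is dense in $\Spin(Y_n)(\A)$. So we may take $g$ to be concentrated at $v_2$. Translating $\varphi$ by $(h\,t(r))^{-1}g\,h\,t(r)$ finishes the proof.
\end{proof}

\subsection{Final computation}
\begin{proof}[Proof of Theorem \ref{thm:O8}]
Take $\varphi$ and $h$ from Proposition \ref{prop:first}. We extend $\zeta_1$ in (P4) to an adelic $\zeta$ with $j(\zeta)=\varphi$. Outside $S$ use the characteristic function of $V_4(\OO_v)$. At the other finite places of $S$ use a function with small support and integral one. At the infinite places use the Dixmier--Malliavin theorem. Then project to the cuspidal part at $v_1$, which does not change $j(\zeta)$.

The function $f_{\zeta,h}$ is $K^S$-invariant, and it is cuspidal because it is so at $v_1$. By \eqref{eq:jglobal} and Lemma \ref{lem:SL2}, there is a \emph{split} pair $(n,r)$ with $\varphi_{y_n}(h\,t(r))\neq0$. The space $V_2$ represents $n$ at the places of $S$, because it represents $c$. At the other places, either $V_2$ is hyperbolic or $n$ is a unit. So $V_2$ represents $n$ over $F$, and $Y_n$ is split.

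Consider the nonzero function
\[B(g)=\varphi_{y_n}(g\,h\,t(r)),\qquad g\in\SO(Y_n)(\A).\]
Conjugation by $h\,t(r)$ carries $\SO(Y_c)(F_S)$ to $\SO(Y_n)(F_S)$. So (P2) and (P3) give the hypotheses of Lemma \ref{lem:SO5} at the places of $S$. For $v\notin S$, the lattice $Y_n\cap V_6(\OO_v)$ contains a split self-dual lattice of rank four. If $v$ is split, we can take $V_4(\OO_v)$. If $v$ is inert, the lattice of rank five is itself self-dual. In both cases $K_v$ contains a good subgroup, and $B$ is fixed by its conjugate under $h_v$. Lemma \ref{lem:SO5} therefore applies.

Move $y_n$ to a vector $y\in V_2$ by an element of $\Or(V_6)(F)$, and let $y'$ span its complement in $V_2$. Then $y^\perp=Fy'\oplus\HH_2\oplus\HH_3$, and we take $\langle e_2,e_3\rangle$ as the isotropic plane. We have found a nonzero coefficient of $\varphi$ along $NU_{y^\perp}$. This group contains the subgroup of $N_X$ generated by $\wedge^2X$, $e_1\otimes V_2$ and $\langle e_2,e_3\rangle\otimes y'$. The character is trivial on the first of these, is given by $y$ on the second, and is nontrivial on the third. Expanding along $N_X$, we get a nonzero coefficient for some $\beta$ such that $\beta(e_1)$ spans $Fy$ and $\beta(X)$ is not orthogonal to $y'$. This $\beta$ is surjective.
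\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Sp}]
Suppose that $\pi$ supports $T$. Lemma \ref{lem:Ta} gives a $T$-model at every place. If $\Psi$ has a summand $\tau\boxtimes S_2$, it has type II by Lemma \ref{lem:types}. Then (b) follows from Propositions \ref{prop:unfold} and \ref{prop:theta}(ii).

Conversely, assume the two conditions and apply Lemma \ref{lem:types}. Type III is Proposition \ref{prop:III}. In types I and II, apply Proposition \ref{prop:theta}(i), then Theorem \ref{thm:O8}, and then Proposition \ref{prop:unfold}.
\end{proof}

\section{The Spin integral}\label{sec:spin}
Now let $\pi$ be cuspidal on $\GSp_6$, with similitude character $\nu$, and put $T=\diag(0,-D,1)$. The restrictions of the forms in $\pi$ to $\Sp_6(\A)$ span a direct sum of cuspidal representations, all with parameter $\Psi$. By Lemma \ref{lem:Ta}, $\pi$ supports $\chi$ if and only if one of them supports $T$.

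\begin{proof}[Proof of Theorem \ref{thm:GSp}]
Conditions (a) and (b) are necessary by Theorem \ref{thm:Sp}. Assume that they hold. Let $G_v^+\subset\GSp_6(F_v)$ be the subgroup on which $\nu$ is a norm from $L_v$. The Levi subgroup normalizing $U_R$ contains elements that fix $\chi_T$ and have any given norm as similitude. So, for constituents of $\pi_v|_{\Sp_6}$, having a $T$-model is preserved by $G_v^+$-conjugation. By (a) we can choose a constituent $\pi_v^0$ with a $T$-model.

We claim that for almost all $v$ the spherical constituent can be chosen. This is clear if $\pi_v|_{G_v^+}$ is irreducible. Otherwise $v$ is inert and $\pi_v\cong\pi_v\otimes\chi_L$. Then there are two constituents, and the Satake parameter in $\SO_7(\mathbf C)$ has the eigenvalue $-1$. By the unramified theta correspondence, the spherical constituent occurs with $V_6$. The first occurrences in the two towers of character $\chi_L$ add up to $16$ \cite{sz}. So the spherical constituent does not occur with the space $V_8$ scaled by a uniformizer. Equivalently, the other constituent does not occur with $V_8$. By Lemma \ref{lem:forward} it has no $T$-model, which proves the claim.

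Let $G^+\subset\GSp_6(\A)$ be the restricted product of the $G_v^+$, and let $\pi^+\subset\pi$ be the $G^+$-span of $\bigotimes\pi_v^0$. Suppose that all forms in $\pi^+$ vanish on $\Sp_6(\A)$. Then they vanish on $\GSp_6(F)G^+=\ker(\chi_L\circ\nu)$. This is absurd if $L$ is split. If $L$ is a field, it gives $\phi\cdot(\chi_L\circ\nu)=-\phi$ on $\pi^+$, and hence $\pi\cong\pi\otimes\chi_L$. So the restriction of $\pi^+$ is nonzero. Its constituents have $T$-models at all places, and they support $T$ by Theorem \ref{thm:Sp}.

Finally, let $\pi$ be on $\PGSp_6$ over $\Q$. If $\pi$ does not support $\chi$, then $I(\phi,s)=0$ by unfolding \cite[Proposition 2.5]{ps}. If it does, then \cite[Theorem 2.7]{ps} and \cite[Proposition 12.1]{gg} provide, for any given $s_0$, data with
\begin{equation}\label{eq:PS}
I(\phi,s)=I_\infty(s)\,L^S(\pi,\Spin,s),
\end{equation}
where $I_\infty$ is meromorphic and does not vanish at $s_0$.
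\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:period}]
If $\mathcal P_L\neq0$, then $I(\phi,s)$ has a pole for some data, so $\pi$ supports $\chi$. We may therefore assume throughout that $\pi$ supports $\chi$. By Lemma \ref{lem:types}, $\Psi$ has type I, II or III. In each type the Spin exponents at unramified places are less than $1$. So the presence of a pole at $s=1$ does not depend on $S$. If there is a pole, then \eqref{eq:PS} with $s_0=1$ shows that $\mathcal P_L\neq0$.

Conversely, let $\mathcal P_L\neq0$. Then $\pi$ has a nonzero theta lift to the split $\mathrm G_2$ \cite[Proposition 5.2]{gg}. This correspondence is functorial for spherical representations (see \cite{sw} and \cite[\S1]{gs}). So almost all Satake parameters of $\pi$ lie in $\mathrm G_2(\mathbf C)$, and
\[L^S(\pi,\Spin,s)=\zeta^S(s)\,L^S(s,\Psi).\]
In type III the Spin exponents are $(\pm1\pm x_1\pm x_2)/2$ with $|x_i|<1/2$. None is zero, whereas $\mathrm G_2(\mathbf C)$ fixes a spinor. So this type does not occur. In type I the function $L^S(s,\Psi)$ does not vanish at $s=1$, and we are done. In type II it remains, by \eqref{eq:std} with trivial character, to show that $L(1/2,\tau)\neq0$.

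The subgroup $\SL_2\times1$ is normal in $H$. So some constituent $\pi_1$ of the restriction of $\pi$ has a nonzero period over it. This $\SL_2$ is the stabilizer in $\Sp_6$ of a quadruple $w_0\in W^4$ spanning a nondegenerate subspace of dimension four. Lift $\pi_1$ to $\Or(\HH^4)$ in the model $\mathcal S(W^4)$. Along the Siegel unipotent radical, the coefficient for the Gram matrix of $w_0$ is
\[\int_{\SL_2(\A)\backslash\Sp_6(\A)}\Phi(g^{-1}w_0)\int_{[\SL_2]}\overline{\phi(g_1g)}\,dg_1\,dg.\]
As with \eqref{eq:unfolded}, this can be made nonzero. Proposition \ref{prop:theta}(ii), applied with $V_2=\HH$, now gives $L(1/2,\tau)\neq0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:generic}]
The condition is necessary by Lemma \ref{lem:Ta}. For $v\notin S$, no root takes the value $q_v$ on the Satake parameter of $\pi_v$. As $\GSp_6$ has connected center, $\pi_v$ is an irreducible principal series \cite{kl}. The open cell then gives $(\pi_v)_{U_R,\chi}\neq0$ for every $L_v$. So (a) holds for every $L$ with the given completions, and (b) is empty. If $\pi\cong\pi\otimes\chi_L$, then $L$ is unramified outside $S$, which leaves finitely many exceptions. Theorem \ref{thm:GSp} applies to all other $L$, and by weak approximation there are infinitely many of them.
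\end{proof}

\end{document}
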